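# Coherence from Local Sensing Alone: Sharp Control Effort Thresholds in Large-Scale Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study consensus and vehicular formation problems in which each agent is forced by white noise, measures only its state relative to nearby agents, and has no communication channel. We determine the best coherence attainable by *any* causal feedback law when the only further constraint is a bound on the $q$th moment of the control signal. For $p$th order integrators on a network of diameter $N$ and dimension $d$, the answer is governed by the exponent $\gamma=(2p-1)(1-2d/q)-d$. The optimal variance per agent is bounded if $\gamma<0$, diverges polylogarithmically if $\gamma=0$, and has exact order $N^\gamma$ if $\gamma>0$. In particular, the customary bound on control variance imposes no limitation in any dimension. Arbitrarily long one dimensional platoons of identical vehicles can be coherent with bounded $q$th moment of control if and only if $q<3$. The upper bounds use brief motions of the agents as signals. The lower bounds follow from a limit on the speed at which such signals can cross the network.

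## I. Introduction

Can a large formation of vehicles move like a rigid body when each vehicle senses only its neighbors? Bamieh, Jovanović, Mitra and Patterson [1] made this question quantitative by studying the variance of the deviation from average under distributed white noise. On a $d$-dimensional torus of side $N$, they showed that this variance grows like $N^{2p-d}$ for $d<2p$ and like $\log N$ for $d=2p$. Here $p=1$ corresponds to consensus and $p=2$ to vehicles with relative position and velocity feedback. Their lower bounds hold for static, linear, spatially invariant feedback with bounded control variance. They concluded that local feedback cannot make a long platoon coherent.

The constraint on effort is essential, since any formation can be made stiff by using large gains. In [1] that constraint is converted into a bound on the gains. Later work has examined other linear architectures, including controllers with an additional state [2] and spatially varying gains [3], [4]. For a general controller, however, a bound on effort does not bound any gain. This leaves open whether local sensing and limited effort by themselves prevent coherence.

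We answer this question for all causal controllers. They may be nonlinear, discontinuous, randomized, time varying and different from agent to agent, and they may have unlimited memory. The answer depends sharply on how effort is measured. If effort is the control variance, every connected network of integrators of any order can be made coherent. If effort is a higher moment, a true limitation appears above a critical moment. For a platoon the critical moment is the third, and for $q>3$ the optimal variance has order $N^{2-6/q}$.

The reason is that an agent's motion is visible to its neighbors. A control of amplitude $A$ becomes distinguishable from noise after a time of order $A^{-2}$, so a message can travel at a speed of order $A^2$. Correcting a long wavelength mode takes few messages, but they must travel fast. Rare, strong and brief control actions are therefore useful, and the moment $q$ sets their price. The lower bound shows that no controller can use its effort more efficiently.

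Section II formulates the problem, and Section III defines the performance measures and states the main theorem. Section IV constructs the controllers and Section V proves the matching lower bounds. Section VI interprets the result for platoons. Related work and open questions are discussed in Section VII. Three lemmas are proved in the Appendix.

### Notation and Preliminaries

The network is a connected graph with $M$ nodes and diameter $N$. The ball of radius $r$ about node $k$ in the graph distance is $\mathcal B(k,r)$. For a random variable or vector, $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the fixed parameters $p,q,d,R,c_0,C_0$ introduced below. We write $f\asymp g$ when $cg\le f\le Cg$.

## II. Problem Formulation

### A. Consensus and vehicular formations

Agent $k$ is a chain of $p\ge1$ integrators with position $x_k$ and state $X_k=(x_k,\dot x_k,\dots,x_k^{(p-1)})$. Writing $v_k=x_k^{(p-1)}$, its dynamics are

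$$
dv_k=u_k\,dt+dw_k,\qquad X_k(0)=0. \tag{1}
$$

The $w_k$ are independent standard Brownian motions with respect to a filtration $\mathcal F_t$ to which all signals are adapted.

The case $p=1$ is consensus. The case $p=2$ is a vehicular formation, with $x_k$ one coordinate of the deviation of vehicle $k$ from its desired trajectory.

### B. Structural assumptions

**(A1) Dimension.** For a real number $d\ge1$ and constants $c_0,C_0>0$,

$$
c_0r^d\le|\mathcal B(k,r)|\le C_0r^d\qquad\text{for all }k\text{ and }1\le r\le N .
$$

This holds for $d$-dimensional tori, whose side is comparable to $N$. It also holds for paths and for the usual self-similar fractal graphs.

**(A2) Local relative feedback.** There is a fixed integer $R\ge1$ such that $u_k$ is progressively measurable with respect to the filtration generated by $\mathcal F_0$ and the signals $X_l-X_k$, $l\in\mathcal B(k,R)$.

The $\sigma$-field $\mathcal F_0$ carries any randomization. Agents do not see each other's controls or internal states. No gain bound, delay or sampling period is assumed.

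On a torus, a controller is called *spatially invariant* if all agents apply the same rule to their own measurements and their own independent coin flips.

## III. Performance Measures

For nonnegative signals $y_k$, let

$$
\langle y\rangle_T=\frac1{MT}\sum_k\int_0^T\mathbb E\,y_k(t)\,dt .
$$

**(P1) Deviation from average.** With $\bar x=M^{-1}\sum_kx_k$,

$$
V=\limsup_{T\to\infty}\big\langle(x-\bar x)^2\big\rangle_T .
$$

A family of controlled networks is *coherent* if $V$ is bounded uniformly in the network size.

**(P2) Control effort.** For a fixed $2\le q<\infty$ we impose

$$
\limsup_{T\to\infty}\big\langle|u|^q\big\rangle_T^{2/q}\le W. \tag{2}
$$

For a spatially invariant controller all agents have the same statistics, so these are also the values at each site. With $q=2$, (2) is the constraint of [1].

Let $V^*$ be the infimum of $V$ over all controllers satisfying (A2) and (2), and put

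$$
\gamma=(2p-1)\Big(1-\frac{2d}{q}\Big)-d .
$$

**Theorem 3.1.** *Assume (A1). For all sufficiently large $N$ and all $W>0$,*

$$
W^{2p-1}V^*\asymp\begin{cases}1,&\gamma<0,\\ N^\gamma,&\gamma>0,\end{cases}
$$

*while for $\gamma=0$,*

$$
c(\log N)^{2(2p-1)/q}\le W^{2p-1}V^*\le C(\log N)^{4p-1}.
$$

*Thus coherence is achievable if and only if $\gamma<0$. The upper bounds are attained with $R=1$. On tori they are also attained by spatially invariant controllers with $R=2$.*

**Table I.** Scaling of $V$ on tori at fixed effort.

| Problem | Static linear feedback [1] | Optimal, $q=2$ | Optimal, general finite $q$ |
|---|---|---|---|
| Consensus, $d=1$ | $N$ | $1$ | $1$ |
| Consensus, $d=2$ | $\log N$ | $1$ | $1$ |
| Vehicles, $d=1$ | $N^3$ | $1$ | $1$ if $q<3$; $N^{2-6/q}$ if $q>3$ |
| Vehicles, $d=2$ | $N^2$ | $1$ | $1$ if $q<12$; $N^{1-12/q}$ if $q>12$ |
| Vehicles, $d=3$ | $N$ | $1$ | $1$ |
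| Vehicles, $d=4$ | $\log N$ | $1$ | $1$ |

The change of variables $x(t)\mapsto\lambda^{1/2-p}x(\lambda t)$, $u(t)\mapsto\lambda^{1/2}u(\lambda t)$ preserves (1) and (A2). It multiplies the left side of (2) by $\lambda$ and multiplies $V$ by $\lambda^{1-2p}$. It therefore suffices to prove the upper bounds for one constant value of $W$, and the lower bounds for $W=1$.

## IV. Upper bounds using motion as a signal

We may assume $q>2d$. If $q\le2d$, then $\gamma<0$, and we can increase $q$ to slightly above $2d$ while keeping $\gamma<0$. This only strengthens (2). Put $\theta=1-2d/q>0$.

### A. Sending an integer to a neighbor

Suppose that agent $k$ applies a control $u$ while its neighbor $l$ applies none. Both observe the increment $Y$ of $v_k-v_l$, which obeys

$$
dY=u\,dt+\sqrt2\,dw,\qquad Y(0)=0, \tag{3}
$$

for a standard Brownian motion $w$. Since the sender sees exactly what the receiver sees, it can make the transmission free of error.

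**Lemma 4.1.** *For every $\tau>0$ and every integer $m$, there is a feedback $u=u(t,Y)$ on $[0,\tau)$ for which (3) has a unique strong solution,*

$$
|Y(\tau)/\sqrt\tau-m|<\tfrac12\quad\text{almost surely},
$$

*and $\|u(t)\|_q\le C\tau^{-1/2}(1+|m|)$ for all $t<\tau$.*

We call such a transmission a *symbol* of duration $\tau$. A random integer $m$ with $\|m\|_q\le2^\ell$ is sent as the quotient $\lfloor m/2^\ell\rfloor$ followed by $\ell$ binary digits. This takes $\ell+1$ symbols, during each of which

$$
\|u(t)\|_q\le C\tau^{-1/2}. \tag{4}
$$

The integer is received correctly whatever its realized size.

### B. A hierarchy of blocks

Let $r_j=10^j$, and let $J$ be the least integer with $r_J\ge N$. Let $\mathcal L_0$ be the set of all agents. For $j\ge1$, choose a maximal subset $\mathcal L_j\subset\mathcal L_{j-1}$ whose points are more than $r_j$ apart. The points of $\mathcal L_j$ are the *leaders* of level $j$. There is one leader of level $J$.

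Attach each point of $\mathcal L_{j-1}$ to a nearest point of $\mathcal L_j$, which is within distance $r_j$. The agents descending from a leader of level $j$ form a *block* of level $j$. The blocks of level $j-1$ inside it are its *children*.

Every agent is within $10r_j/9$ of its level $j$ leader. Conversely, suppose an agent is within $r_j/3$ of $z\in\mathcal L_j$. Its level $j-1$ leader is then within $r_j/3+r_j/9<r_j/2$ of $z$, and so is attached to $z$. By (A1), blocks of level $j$ therefore have size $\asymp r_j^d$. It follows that a ball of radius $Cr_j$ meets a bounded number of blocks of levels $j-1$ and $j$.

### C. The schedule

Set $\varepsilon=|\gamma|/(4p)$ and, for $1\le j\le J$,

$$
f_j=\begin{cases}c\,r_j^{-\varepsilon},&\gamma<0,\\ c/J,&\gamma=0,\\ c\,(r_j/r_J)^{\varepsilon},&\gamma>0,\end{cases}
\qquad T_j=\lceil r_j^\theta/f_j^2\rceil ,
$$

where $c$ is small enough that $\sum_jf_j\le\frac12$.

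The first half of every unit time interval contains disjoint windows of lengths $f_1,\dots,f_J$. In the $j$th window, only the agents sending symbols for level $j$ apply a control. Level $j$ measures time by a clock that runs during its own windows, and it accumulates $Y$ only there. Thus (3) holds in that clock, and a symbol may extend over several windows.

The second half of each unit interval is used for two further controls. One is the regulating input defined below. The other undoes the signaling, as follows. Write $X_k=X_k^\circ+X_k^\bullet$, where $X_k^\circ$ is the response to the noise and the regulating input. Agent $k$ knows $X_k^\bullet$, and it steers this part to zero by the end of the interval with the minimum energy input. Hence $X=X^\circ$ at integer times. Both $|X_k^\bullet|$ and the undoing input are bounded by $C\int|u_k|\,dt$, with the integral taken over the first half of the current interval.

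### D. Regulation

Let $\bar X_D$ be the average of $X^\circ$ over a block $D$. If $D$ is a child of a block $P$ of level $j$, we call

$$
H_D=\bar X_D-\bar X_P
$$

a *coordinate of level $j$*.

Suppose all agents of $D$ apply the same input $g_D$, and that $\sum_{D\subset P}|D|g_D=0$. These inputs drive each $H_D$ by $g_D$ and affect no other coordinate. Each $H_D$ is then a chain of $p$ integrators with input $g_D$ and noise intensity $1/|D|-1/|P|\le Cr_j^{-d}$. Its natural units are given by

$$
\Lambda_j=r_j^{-d/2}\operatorname{diag}\big(T_j^{p-1/2},T_j^{p-3/2},\dots,T_j^{1/2}\big).
$$

Level $j$ works in cycles of length $2T_j$. Consider a cycle that starts at time $t$. The next subsection shows that by time $t+T_j$, all agents of $P$ hold the same list of estimates $\hat H_D$, $D\subset P$, with

$$
\sum_{D\subset P}|D|\hat H_D=0,\qquad \big|\Lambda_j^{-1}(\hat H_D-H_D(t))\big|\le C\quad\text{almost surely}. \tag{5}
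$$

Let $g_D$ be the minimum energy input that would steer the noiseless chain from $\hat H_D$ at time $t$ to zero at time $t+2T_j$, among inputs supported on the second halves of the unit intervals in $[t+T_j,t+2T_j]$. It is linear in $\hat H_D$, so $\sum|D|g_D=0$.

Measure time in units of $T_j$. Then $\Lambda_j^{-1}H_D$ is a standard integrator chain with bounded noise intensity and input $r_j^{d/2}T_j^{1/2}g_D$. The input acts on half of a unit interval. The controllability Gramian is uniformly positive definite, because the $L^2$ norm of a polynomial of degree less than $p$ on such a set controls its coefficients.

At the end of the cycle, only the propagated error in (5) and the noise of that cycle remain. Consequently, at all times,

$$
\|\Lambda_j^{-1}H_D\|_q\le C,\qquad \|g_D\|_q\le Cr_j^{-d/2}. \tag{6}
$$

Summing over levels shows that the regulating input of each agent is bounded in $L^q$.

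The decomposition into levels is orthogonal, so (6) also gives

$$
\frac1M\sum_k\mathbb E(x_k^\circ-\bar x^\circ)^2
\le C\sum_{j=1}^Jr_j^{-d}T_j^{2p-1}
\le C\sum_{j=1}^Jr_j^\gamma f_j^{-2(2p-1)} . \tag{7}
$$

For $\gamma\ne0$ we have $2\varepsilon(2p-1)<|\gamma|$. The last sum is therefore at most $C$, $CJ^{4p-1}$ or $CN^\gamma$, according as $\gamma$ is negative, zero or positive.

### E. Computing the estimates

Fix $j$ and the starting time $t$ of a cycle. In this subsection all states are taken at time $t$ and multiplied by $\Lambda_j^{-1}$. Errors are measured in the maximum norm.

The computation has stages $i=1,\dots,j$. At stage $i$, every transmitted number is first rounded to a multiple of $\eta_i=L^{i-j}$, where the constant $L$ is fixed below. After stage $i$, each agent $k$ holds an estimate $E_k^i$ of $X_k-\bar X_P$, where $P$ is its block of level $i$. We show by induction that its error is at most $C_1\eta_i$. Initially $E_k^0=0$, which is exact.

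Stage $i$ has three steps.

1. For each pair of adjacent blocks $D,D'$ of level $i-1$, fix an edge joining some $k\in D$ to some $l\in D'$. Agent $k$ sends $E_k^{i-1}$ to $l$. Agent $l$ computes and rounds
$$
(X_l-X_k)+E_k^{i-1}-E_l^{i-1}.
$$
This estimates $\bar X_{D'}-\bar X_D$ with error at most $\eta_i+2C_1\eta_{i-1}$.

2. The result is relayed unchanged, along shortest paths, to every level $i$ leader within distance $2r_i$. Consider the leader of a level $i$ block $P$. A shortest path from it to the leader of any child passes through a chain of adjacent blocks of level $i-1$. These blocks lie within distance $2r_i$ of it, and the chain has bounded length once loops are deleted. The leader can therefore compute all differences between the averages of its children, and hence every $H_D$, $D\subset P$. The error is at most $C_2(\eta_i+2C_1\eta_{i-1})$, where $C_2$ depends only on (A1).

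3. The rounded list of these estimates is passed down the tree of leaders to all agents of $P$. Agent $k$ adds the entry for its own child block to $E_k^{i-1}$ and obtains $E_k^i$.

The new error is at most

$$
C_1\eta_{i-1}+C_2(\eta_i+2C_1\eta_{i-1})+\eta_i .
$$

This is at most $C_1\eta_i$ if $C_1=C_2+2$ and $L=C_1(1+2C_2)$. After stage $j$, the agents subtract the weighted average from their common list. This gives (5).

The argument used no bound on the size of the states. We may therefore use (6) to bound the size of the messages.

### F. The role of control effort

*Message lengths.* Consecutive matrices $\Lambda_j$ agree entrywise up to constant factors. Up to the errors just bounded, each quantity sent in steps 2 and 3 is a signed sum of coordinates of levels $i,\dots,J$, with at most two from each level. By (6), the transmitted integers have $L^q$ norm at most

$$
CL^{j-i}\sum_{j'=i}^J\|\Lambda_j^{-1}\Lambda_{j'}\| .
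$$

The terms with $j'\le j$ sum to at most $C^{j-i+1}$. If $\gamma<0$, the remaining terms have a bounded sum, because the entries of $\Lambda_{j'}$ decay geometrically. If $\gamma\ge0$, they sum to at most $C^{J-j+1}$, and $J-j+1\le C/f_j$. In all cases $C(j-i+1)/f_j$ symbols per hop suffice.

The single hop in step 1 carries integers of $L^q$ norm at most $C^j$. It needs at most $Cj\le C(j-i+1)r_i$ symbols.

*Phases.* Divide stage $i$ into phases $(i,i')$ for $i'=i,i-1,\dots,1$. In phase $(i,i')$, the leaders of level $i'$ pass the list to the leaders of their children along shortest paths. Steps 1 and 2 are included in phase $(i,i)$.

Each task of phase $(i,i')$ takes place within distance $3r_{i'}$ of a level $i'$ leader, and each leader has a bounded number of tasks. Color these leaders with a bounded number of colors so that leaders of the same color are more than $6r_{i'}$ apart. Treat the colors in turn, and carry out the tasks of each leader one symbol at a time.

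Simultaneously active pairs of agents are then disjoint, so every receiver applies zero control. At most a fraction $Cr_{i'}^{-d}$ of the agents are sending at any time. With $h=j-i'+1$, the phase lasts at most $Chr_{i'}/f_j$ symbols.

*Effort.* The level $j$ clock advances by $f_jT_j$ during $[t,t+T_j]$. Give phase $(i,i')$ the fraction $1/(2h^3)$ of this time. There are $h$ phases with a given value of $h$, so these fractions sum to less than one. The symbols of the phase can then have duration

$$
\tau\ge\frac{c\,f_j^2T_j}{h^4r_{i'}}\ge\frac{c\,r_j^\theta}{h^4r_{i'}} .
$$

By (4) and the identity $\theta q/2=q/2-d$, at every instant of the phase

$$
\frac1M\sum_k\mathbb E|u_k|^q\le Cr_{i'}^{-d}\tau^{-q/2}\le Ch^{2q}\Big(\frac{r_{i'}}{r_j}\Big)^{q/2-d}\le C .
$$

The last step uses $r_{i'}/r_j=10^{1-h}$ and $q>2d$.

By Jensen's inequality, the same bound holds for the undoing inputs and for $X^\bullet$. Thus (2) holds with a constant $W$, and $V$ is at most a constant plus a constant multiple of (7). This proves the upper bounds with $R=1$.

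### G. Spatially invariant controllers

The controller above requires each agent to know its place in the network. On a torus, identical agents can establish this themselves.

**Lemma 4.2.** *On a torus of side at least five, there is a spatially invariant controller with $R=2$ that ends at an integer stopping time $t_0$ known to all agents. At that time each agent knows its coordinates relative to a common origin. The quantities $\mathbb E\int_0^{t_0}(|u_k|^q+|X_k|^q)\,dt$ and $\mathbb E|X_k(t_0)|^q$ are finite, and $t_0$ has finite moments of all orders.*

Start the preceding controller at time $t_0$. Since (5) holds for every initial state, (6) holds from time $t_0+2\max_jT_j$ on. The effort bound holds from time $t_0+4\max_jT_j$ on. Both hold conditionally on $\mathcal F_{t_0}$.

By Lemmas 4.1 and 4.2, the expected cost incurred earlier is finite, so it does not affect the time averages. This completes the proof of the upper bounds in Theorem 3.1.

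## V. Lower bounds

Fix any controller satisfying (A2) and (2) with $W=1$. A disturbance that pushes all agents of a ball equally is invisible inside that ball. Its center can learn of it only through the controls of other agents. We show that this takes time.

For an amplitude $A>0$, define

$$
e_k(t)=\mathbb E\big[u_k(t)^2\,\mathbf 1\{|u_k(t)|>A\}\big],\qquad
e(A)=\liminf_{T\to\infty}\big\langle u^2\,\mathbf 1\{|u|>A\}\big\rangle_T .
$$

### A. A hidden disturbance

Let $n\ge1$ be an integer, and let $a,b$ be agents more than $2nR$ apart. Put

$$
Q=\mathcal B(a,nR),\quad Q'=\mathcal B(b,nR),\quad K=C_0R^d,\quad s=\frac{n}{400KA^2}.
$$

Fix $t\ge s$, and add to the probability space an independent Brownian motion $w_*$. On $[t-s,t]$, define processes that start from zero by

$$
d\beta=\frac1{\sqrt2}\Big(dw_*+\frac1{\sqrt{|Q|}}\sum_{k\in Q}dw_k\Big),\qquad
dZ_k=dv_k-\frac{\mathbf 1\{k\in Q\}}{\sqrt{2|Q|}}\,d\beta .
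$$

Then $\beta$ is a standard Brownian motion, and

$$
dZ_k=u_k\,dt+dw'_k . \tag{8}
$$

A covariance calculation shows that $w'$ is a Brownian motion independent of $\beta$. Its covariance matrix is $I-\mathbf 1_Q\mathbf 1_Q^T/(2|Q|)\succeq I/2$.

Let $\mathcal G$ be generated by $\mathcal F_{t-s}$ and the paths of $Z_a$ and $Z_b$. Integrating (1) gives

$$
x_a(t)-x_b(t)=U+\delta\xi, \tag{9}
$$

where $U$ is $\mathcal G$-measurable and

$$
\delta\xi=\frac1{\sqrt{2|Q|}}\int_{t-s}^t\frac{(t-\sigma)^{p-1}}{(p-1)!}\,d\beta(\sigma).
$$

We normalize $\xi$ to be standard normal, so that $\delta^2\ge c\,s^{2p-1}/n^d$.

The next lemma bounds what $\mathcal G$ reveals about $\zeta=\operatorname{sgn}\xi$.

**Lemma 5.1.** *There are functions $\pi_k\ge0$, independent of $t$ and with $\int_0^s\pi_k\le1$, such that*

$$
\mathbb E\big(\mathbb E[\zeta\mid\mathcal G]\big)^2\le\frac18+\frac1{A^2}\sum_{k\in Q\cup Q'}\int_0^s\pi_k(\tau)\,e_k(t-\tau)\,d\tau. \tag{10}
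$$

Controls of amplitude at most $A$ account only for the constant $1/8$. Larger controls are charged once for each agent.

### B. From control tails to coherence

**Lemma 5.2.** *There is $c_1>0$ with the following property. If $1\le n\le c_1N$ and $n^de(A)\le c_1A^2$, then*

$$
V\ge c\,n^{2p-1-d}A^{-2(2p-1)}. \tag{11}
$$

*Proof.* For small $c_1$, (A1) shows that at least half of all pairs $(a,b)$ are more than $2nR$ apart. Average (10) over these pairs and over $t\in[s,T]$. Let $T\to\infty$ along a sequence realizing the lower limit $e(A)$.

Each agent lies in at most $C_0(nR)^d$ balls of radius $nR$. The average of the left side of (10) is therefore asymptotically at most

$$
\frac18+\frac{4C_0(nR)^de(A)}{A^2}\le\frac14 ,
$$

again for small $c_1$.

Let $\hat\zeta=1$ if $U<0$ and $\hat\zeta=-1$ otherwise. Since $\hat\zeta$ is $\mathcal G$-measurable,

$$
\mathbb P(\hat\zeta=\zeta)=\tfrac12\big(1+\mathbb E\hat\zeta\zeta\big)\le\tfrac12\big(1+\|\mathbb E[\zeta\mid\mathcal G]\|_2\big).
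$$

By concavity of the square root, this averages asymptotically to at most $3/4$.

By (9), we have $\hat\zeta=\zeta$ whenever $|\xi|>1/10$ and $|x_a(t)-x_b(t)|<\delta/10$. Also $\mathbb P(|\xi|\le1/10)<0.08$. Hence the event $|x_a(t)-x_b(t)|\ge\delta/10$ has average probability at least $0.17$ in the limit.

Finally,

$$
\frac1M\sum_k(x_k-\bar x)^2=\frac1{2M^2}\sum_{a,b}(x_a-x_b)^2 .
$$

Thus $V\ge c\,s^{2p-1}/n^d$, which is (11). ∎

### C. The three regimes

By (2), $e(A)\le A^{2-q}$. For any $1\le n\le c_1N$, Lemma 5.2 therefore applies with $A^q=n^d/c_1$, and it gives $V\ge c\,n^\gamma$. We take $n=1$ if $\gamma<0$ and $n=\lfloor c_1N\rfloor$ if $\gamma>0$.

If $\gamma=0$, then $q>2$, and we use the fact that the effort must be shared among many amplitudes. Let $m=\lfloor\frac d{2q}\log_2N\rfloor$. For every real $u$,

$$
\sum_{i=1}^m2^{i(q-2)}u^2\,\mathbf 1\{|u|>2^i\}\le C|u|^q .
$$

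Hence some $A=2^i$, $1\le i\le m$, has $e(A)\le CA^{2-q}/m$. With this same $C$, take

$$
n=\lfloor(c_1mA^q/C)^{1/d}\rfloor .
$$

Since $A^q\le N^{d/2}$, we have $1\le n\le c_1N$ for large $N$. The condition $\gamma=0$ reads $(2p-1-d)/d=2(2p-1)/q$. The powers of $A$ in (11) therefore cancel, and

$$
V\ge c\,m^{2(2p-1)/q}.
$$

This completes the proof of Theorem 3.1. ∎

## VI. Examples and Multiscale Interpretation

*The third moment in a platoon.* The exponents can be read from a rough count. Take $p=2$ and $d=1$, and consider a stretch of $r$ vehicles whose average position is corrected once every $T$ time units. Between corrections this average acquires a variance of order $T^3/r$.

A message must cross the stretch in time $T$, which requires an amplitude with $A^2\approx r/T$. Only one of the $r$ vehicles is sending at a time, so the effort is about $A^q/r$. Bounded effort permits $T\approx r^{1-2/q}$, and the variance at this scale is then $r^{2-6/q}$. For $q<3$ the long wavelengths contribute less than the short ones, and the accordion motion described in [1] disappears.

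*Bursts are necessary.* Lemma 5.2 applies to every coherent platoon controller with finite control variance. Suppose $V\le V_0$, and choose $n$ to be a sufficiently large multiple of $A^3$. Then (11) would be false, so the hypothesis on $e(A)$ must fail. This gives

$$
e(A)\ge c/A\qquad\text{for }1\le A\le cN^{1/3},
$$

with $c$ depending also on $V_0$. The controls of any coherent platoon thus have a power law tail that extends to amplitudes of order $N^{1/3}$.

*Saturating actuators.* If $|u_k|\le A$ at all times, then $e(A)=0$, and Lemma 5.2 gives

$$
V\ge c\,N^{2p-1-d}A^{-2(2p-1)} .
$$

For a platoon this is $V\ge cN^2/A^6$. With peak control $A$ and a fixed tolerance on $V$, no feedback law can hold together more than $O(A^3)$ vehicles as $A\to\infty$.

## VII. Discussion

### A. General networks

The appropriate notion of dimension for general graphs was raised as an open question in [1]. Fractal networks under the standard linear algorithms were studied in [6]. For the effort constrained optimum on networks satisfying (A1), only the volume growth exponent matters. For the control variance no geometric assumption is needed at all.

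**Corollary 7.1.** *Let $q=2$ and $R=3$. On every connected graph, $V^*\le C_pW^{-(2p-1)}$, where $C_p$ depends only on $p$.*

Indeed, the nodes of a connected graph can be listed so that consecutive nodes are at distance at most three [7]. Apply the construction of Section IV to this path, for which $d=1$ and $\gamma=-1$.

### B. Dynamic and mistuned linear designs

Tegling, Mitra, Sandberg and Bamieh [2] showed that, with relative measurements, one additional controller state does not improve the scalings of [1] for linear spatially invariant feedback. Barooah, Mehta and Hespanha [4] improved stability margins by mistuning. Lin, Fardad and Jovanović [3] obtained $O(\sqrt N)$ variance at bounded control variance using nonsymmetric gains, absolute velocity feedback and an absolute reference at the boundary.

Theorem 3.1 does not conflict with the lower bounds in [1] and [2], which concern specific controller classes. It shows that those bounds do not follow from local relative sensing, spatial invariance and bounded control variance alone.

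### C. Signaling and information flow

The use of control actions to convey information goes back to Witsenhausen [8], and to Kobayashi, Hanafusa and Yoshikawa [9] in decentralized controllability. The feedback in Lemma 4.1 is a Doob transform, also known as a Föllmer drift [10]. Error-free transmission with finite expected energy over a Gaussian channel with feedback is known [11]. Hierarchical averaging has been used to accelerate consensus [12], and Lemma 4.2 uses randomized leader election in the manner of [13].

The proof of Lemma 5.1 follows the idea of information percolation, developed by Evans and Schulman [14] and by Polyanskiy and Wu [15], in which information is bounded by a random connectivity event. Here the signal amplitudes are chosen adaptively and are limited only in mean. We handle this by comparing the filtering equation with a growth process of Richardson's type [16] and charging large amplitudes separately.

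### D. Scope and open questions

The controller of Section IV is idealized. It uses exact measurements, an exact clock, knowledge of the network and very fast actuation. Its purpose is to identify the fundamental limit. Exact measurements matter: Pates, Lidström and Rantzer [5] showed that noisy distance measurements are a separate obstruction to platoon coherence. Our lower bounds remain valid with sensor noise, quantization or delay, since a controller satisfying (A2) can simulate each of these.

We have not determined the exact power of $\log N$ at $\gamma=0$. For hard saturation we have proved only a lower bound. We also do not know whether a memoryless nonlinear law can make a platoon coherent with bounded control variance.

## Appendix

### A. Proof of Lemma 4.1

By Brownian scaling we may take $\tau=1$. Adding the constant $m$ to the control and replacing $Y$ by $Y-mt$ reduces the problem to $m=0$.

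Let $\phi(y)$ be proportional to $\exp(-1/(1-4y^2))$ on $|y|<\frac12$ and zero elsewhere, normalized by $\mathbb E\phi(\sqrt2w(1))=1$. Define

$$
\Phi(t,y)=\mathbb E\,\phi\big(y+\sqrt2\,w(1-t)\big),\qquad u=2\,\partial_y\log\Phi(t,Y).
$$

The function $\Phi$ is smooth and positive for $t<1$, so pathwise uniqueness holds. By Girsanov's theorem, a weak solution is obtained by weighting the law of $Y=\sqrt2w$ with $\phi(Y(1))$. Hence there is a unique strong solution, and it has this law. In particular, $|Y(1)|<\frac12$ almost surely.

Under this law,

$$
\partial_y\log\Phi(t,Y(t))=\mathbb E\big[(\phi'/\phi)(Y(1))\,\big|\,Y(t)\big].
$$

Jensen's inequality gives $\mathbb E|u(t)|^q\le C\int|\phi'/\phi|^q\phi\,dy<\infty$. ∎

### B. Proof of Lemma 4.2

We first describe a *step* of fixed duration in which all neighbors exchange one bit. Fix an integer $m>q$. The step consists of $m$ unit intervals with zero control, followed by $m$ active unit intervals.

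Orient each edge $e$ in the positive coordinate direction. Let $t_e^i$ be the fractional part of the increment of the difference of $v$ across $e$ during the $i$th passive interval. Let $\ell_e^i$ be the distance from $t_e^i$ to the set

$$
\{0,1\}\cup\{t_{e'}^i: e'\ne e\text{ shares a node with }e\}.
$$

With $R=2$, both ends of $e$ know these numbers. They choose the index $i$ that maximizes $\ell_e^i$, and call the maximum $\ell_e$. In the $i$th active interval, they use the slot of length $\ell_e$ centered at $t_e^i$ to send one symbol in each direction. Slots of edges that share a node do not overlap.

Each $t_e^i$, and each difference $t_e^i-t_{e'}^i$ modulo one, has a bounded density. The labels for different $i$ are independent. Hence $\mathbb P(\ell_e<y)\le(Cy)^m$, and $\mathbb E\ell_e^{-q/2}<\infty$. By Lemma 4.1, the step is error free, and its expected effort is finite uniformly in the bits sent.

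In a *trial*, every agent flips a fair coin. The agents then forward the results for a fixed number of steps, until agent $k$ knows the coin of agent $k+l$ for every offset $l$. If there is exactly one head, all agents stop and take its position as the origin. Otherwise they start another trial.

The number of trials is geometric and depends only on the coins. Given the coins, $t_0$ is deterministic, and the expectations in the lemma are bounded by a polynomial in $t_0$. They are therefore finite. ∎

### C. Proof of Lemma 5.1

*The filtering identity.* We use the following form of the theorem of Fujisaki, Kallianpur and Kunita [17]. Let $dZ=u\,d\sigma+dw'$, where $w'$ is a Brownian motion with nonsingular covariance $\Sigma$ in some filtration, $u$ is progressively measurable, and $\mathbb E\int|u|^2<\infty$. Let $\zeta$ be bounded and measurable at the initial time. Let $\mathcal G_\sigma$ be generated by the past of $Z$ and by a sub-$\sigma$-field of the initial $\sigma$-field. Then $\mu=\mathbb E[\zeta\mid\mathcal G_\sigma]$ has an absolutely continuous second moment, and

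$$
\frac d{d\sigma}\mathbb E\mu^2=\mathbb E\,\kappa^T\Sigma^{-1}\kappa,\qquad
\kappa=\mathbb E[(\zeta-\mu)u\mid\mathcal G_\sigma]. \tag{12}
$$

To apply this to (8), enlarge the underlying filtration by revealing the whole path of $\beta$ at time $t-s$. The process $w'$ remains a Brownian motion, since its future increments are independent of the past and of the future increments of $\beta$.

*A differential inequality.* For $S\subset Q\cup Q'$ and $\sigma\in[t-s,t]$, let $\mathcal G_S(\sigma)$ be generated by $\mathcal F_{t-s}$ and the paths of $Z_k$, $k\in S$, up to time $\sigma$. Put

$$
\mu_S=\mathbb E[\zeta\mid\mathcal G_S(\sigma)],\qquad \mathcal I(S,\sigma)=\mathbb E\mu_S^2 .
$$

Then $0\le\mathcal I\le1$ and $\mathcal I(S,t-s)=0$. The left side of (10) is $\mathcal I(\{a,b\},t)$.

Write $S^k=S\cup\mathcal B(k,R)$ and $\partial S=\{k\in S:S^k\ne S\}$. Call $S$ *interior* if all its points are within $(n-1)R$ of $\{a,b\}$.

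Let $S$ be interior and $k\in S$. The ball $\mathcal B(k,R)$ lies entirely in $Q$ or entirely in $Q'$. For $l$ in that ball, we therefore have $d(v_l-v_k)=d(Z_l-Z_k)$. By (A2), $u_k(\sigma)$ is $\mathcal G_{S^k}(\sigma)$-measurable. In particular, the component $\kappa_k$ in (12) vanishes unless $k\in\partial S$.

For $k\in\partial S$, split $u_k$ at amplitude $A$:

$$
\kappa_k=\mathbb E\big[(\mu_{S^k}-\mu_S)\,u_k\mathbf 1\{|u_k|\le A\}\,\big|\,\mathcal G_S\big]
+\mathbb E\big[(\zeta-\mu_S)\,u_k\mathbf 1\{|u_k|>A\}\,\big|\,\mathcal G_S\big].
$$

The first term has mean square at most $A^2(\mathcal I(S^k,\sigma)-\mathcal I(S,\sigma))$. The second has mean square at most $e_k(\sigma)$, by the conditional Cauchy–Schwarz inequality and $\operatorname{Var}(\zeta\mid\mathcal G_S)\le1$. Since $\Sigma^{-1}\preceq2I$, (12) gives

$$
\partial_\sigma\mathcal I(S,\sigma)\le\lambda\sum_{k\in\partial S}\big(\mathcal I(S^k,\sigma)-\mathcal I(S,\sigma)\big)+4\sum_{k\in\partial S}e_k(\sigma),\qquad\lambda=4A^2. \tag{13}
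$$

*A growth process.* The first term on the right of (13) is the generator of a random growing set $S_\tau$, with $S_0=\{a,b\}$. After joining the set, each agent $k$ waits for an independent exponential time of rate $\lambda$ and then adds $\mathcal B(k,R)$.

Let $\tau_*$ be the first time at which the set is not interior. Apply Dynkin's formula to $\mathcal I(S_\tau,t-\tau)$ up to time $\min(s,\tau_*)$. Using (13), $\mathcal I\le1$ and $\mathcal I(\cdot,t-s)=0$, we obtain

$$
\mathcal I(\{a,b\},t)\le\mathbb P(\tau_*\le s)+\frac1{A^2}\sum_{k\in Q\cup Q'}\int_0^s\pi_k(\tau)\,e_k(t-\tau)\,d\tau,
$$

where $\pi_k(\tau)=\lambda\,\mathbb P(k\in\partial S_\tau,\ \tau<\tau_*)$. An agent can belong to $\partial S_\tau$ only during its own waiting time, so $\int\pi_k\le1$.

Finally, $\tau_*\le s$ requires a chain of $n$ distinct agents that starts at $a$ or $b$, has steps of length at most $R$, and has waiting times summing to at most $s$. There are at most $2K^n$ such chains. Hence

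$$
\mathbb P(\tau_*\le s)\le2K^n\frac{(\lambda s)^n}{n!}\le2\Big(\frac{\mathrm e}{100}\Big)^n\le\frac18 .
$$

This proves (10). ∎
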